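\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\tr{\operatorname{tr}}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill$\blacksquare$\medskip}

\title{An asymptotically sharp dense coding theorem for partially entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi\in\C^d\otimes\C^d$ be a unit vector and let $\lambda_1$ be the largest eigenvalue of its reduced state. Then there are at least $(1-Kd^{-\alpha})d/\lambda_1$ unitaries $U_j$ for which the vectors $(U_j\otimes I)\psi$ are orthogonal, where $K,\alpha>0$ are absolute constants. Since $d/\lambda_1$ is a known upper bound, this determines the asymptotic number of messages in deterministic dense coding, uniformly over all states. We also prove the two conjectures of Mozes, Oppenheim and Reznik on the least entanglement needed to send between $d+1$ and $2d$ messages.
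\end{abstract}

\section{Introduction}

By the dense coding theorem of Bennett and Wiesner \cite{bw}, a sender who shares a maximally entangled state in $\C^d\otimes\C^d$ with a receiver can transmit any one of $d^2$ messages without error. She applies a unitary to her half of the state and sends that half over. Suppose that the shared state is instead $\psi=\sum_k\sqrt{\lambda_k}\,e_k\otimes e_k$, where $\lambda_1\ge\dots\ge\lambda_d\ge0$ and $\sum\lambda_k=1$, and put $\Lambda={\rm diag}(\lambda_k)$. The number of messages is now the largest $N=N(\lambda)$ for which there are $d\times d$ unitaries with
\begin{equation}\label{eq:orth}
\tr(\Lambda U_i^*U_j)=\delta_{ij},\qquad 1\le i,j\le N.
\end{equation}
If (\ref{eq:orth}) holds, the Gram matrix $G$ of the vectors $U_je_1$ has trace $N$ and rank at most $d$, and $\lambda_1G\le I$. So $N(\lambda)\le d/\lambda_1$. This bound is due to Wu, Cohen, Sun and Griffiths \cite{wu}, who proved it for encodings by arbitrary quantum operations.

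{\em How close to $d/\lambda_1$ can one get with an arbitrary state?} The bound ignores all the eigenvalues but one, while the equations (\ref{eq:orth}) involve all of them and must hold exactly.

We show that in high dimension the other eigenvalues hardly matter: for every $d$ and every $\lambda$,
\[
(1-Kd^{-1/600})\frac d{\lambda_1}\le N(\lambda)\le\frac d{\lambda_1},
\]
with $K$ an absolute constant. We also determine exactly, in every dimension, the least entangled state which allows $N$ messages for each $d<N\le2d$.

The lower bound is proved in Section 2. Besides Brouwer's fixed point theorem, the proof relies on two outside results: Paley's construction of Hadamard matrices \cite{pa} and the existence of primes in short intervals \cite{bhp}. They are recalled in Theorem \ref{thm:quoted}. The exact results have short independent proofs, given in Section 3.

The problem of describing $N(\lambda)$ was posed by Mozes, Oppenheim and Reznik \cite{mor} and studied further in \cite{wu,ji,bgmw,gwb,bc}. The constructions in these papers concern special states or at most $2d$ messages (see also Remark \ref{re:false}). The closest general result we know comes from another subject. Applied to the circle, the theorem of Ehler, Etayo, Gariboldi, Gigante and Peter \cite{eh} on cubature with prescribed weights can be used to get $N(\lambda)\ge cd/\lambda_1$ for some absolute $c>0$. Our result is that the constant is asymptotically $1$.

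\section{The main result}

Call $v\in\C^n$ {\em flat} if all its entries have modulus $n^{-1/2}$, and write $[v]=vv^*$. A tensor product of flat vectors is flat. We say that a finite list of nonnegative numbers $(w_k)$, called weights, {\em realizes} an $n\times n$ matrix $S$ if
\[
S=\sum_kw_k[v_k]\quad\mbox{for some flat vectors }v_k.
\]
If several lists realize several matrices, their concatenation realizes the sum.

For a probability vector $\mu$, let $P(\mu)$ be the largest $n$ such that $(n\mu_k)$ realizes $I_n$. Setting $\varphi_b(k)=\sqrt n\,v_k(b)$ shows that $P(\mu)$ is also the largest number of functions of modulus one that are orthonormal in $L_2(\mu)$. Clearly $P(\mu)\le1/\|\mu\|_\infty$. The first Claim reduces our problem to showing that this is nearly an equality. Part (i) is from \cite{mor}. It is wasteful when $\lambda_1$ is large, since it only produces multiples of $d$, and part (ii) takes care of that case.

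\begin{claim}\label{claim:red}
(i) $N(\lambda)\ge dP(\lambda)$.

(ii) Let $d\ge4$ and $m=\lfloor\sqrt d\rfloor$. There is a probability vector $\mu$ such that
\[
\|\mu\|_\infty\le\frac1m\Big(\lambda_1+\frac1m\Big)\quad\mbox{and}\quad N(\lambda)\ge(m-1)P(\mu).
\]
\end{claim}

\pf Let $W$ be the cyclic shift on $\C^d$.

(i) Let $Z_b={\rm diag}(\varphi_b(k))$, where the $\varphi_b$ are $P(\lambda)$ orthonormal functions of modulus one in $L_2(\lambda)$. The unitaries $W^aZ_b$, $0\le a<d$, satisfy (\ref{eq:orth}).

(ii) Let $\ell=\lfloor d/m\rfloor\ge m$ and split $\{1,\dots,d\}$ into its residue classes modulo $\ell$. Since $d-\ell m<\ell$, each class has $m$ or $m+1$ elements. For $1\le j\le\ell$ and $i\ge1$, the number $\lambda_{j+i\ell}$ is at most the average of $\lambda_{(i-1)\ell+1},\dots,\lambda_{i\ell}$. Hence the sum of the $\lambda_k$ over a class is at most $\lambda_1+1/\ell$.

Permute the coordinates so that the classes become intervals, and conjugate each of the corresponding blocks of $\Lambda$ by the unitary Fourier matrix of its size. We get a block diagonal matrix $\Lambda'$, unitarily equivalent to $\Lambda$, whose diagonal $\mu$ is constant on each block. This $\mu$ satisfies the stated bound, and it is enough to solve (\ref{eq:orth}) for $\Lambda'$.

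Take $P(\mu)$ diagonal unitaries $Z_b$ for $\mu$, as in (i), and consider $W^{a(m+1)}Z_b$ for $0\le a\le m-2$. If $a\ne a'$ then $j=(a'-a)(m+1)$ satisfies $m<|j|<d-m$. So $W^j$ moves every coordinate out of its block, and $\tr(\Lambda'Z_b^*W^jZ_{b'})=0$. If $a=a'$ the trace is $\sum_k\mu_k\overline{\varphi_b(k)}\varphi_{b'}(k)=\delta_{bb'}$.
\endpf

\begin{re}\label{re:false}{\rm
It is asserted without proof in the arXiv version of \cite{mor} that $n$ orthonormal functions of modulus one exist whenever $\|\mu\|_\infty\le1/n$. This fails for $n=3$ and $\mu=(\frac13,\frac29,\frac29,\frac29)$. Suppose that $I_3=[v_1]+\frac23([v_2]+[v_3]+[v_4])$ with flat $v_k$. Then $v_2,v_3,v_4$ are orthogonal to $v_1$, which we may take to be constant. So each of them is proportional to one of the two nontrivial characters of $\Z_3$. This makes $1$ an integer multiple of $2/3$, a contradiction.}
\end{re}

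We start the estimate of $P(\mu)$ with nearly equal weights, for which we perturb some rows of a Fourier matrix of prime order. The linear part of the argument is a rectangular variant of the computation showing that these matrices have zero defect \cite{tz}. We shall need three of the vectors to be independent of the weights.

\begin{claim}\label{claim:fourier}
Let $L$ be a prime and $2\le p\le L-2\lceil\sqrt L\rceil$. There are flat vectors $f_{-1},f_0,f_1\in\C^p$, with $f_0$ real, that have the following property. If $\omega>0$ and $|a_k-\omega|\le\omega L^{-8}/8$ for all $k\in\Z_L$, then there are flat $v_k\in\C^p$ such that $v_k=f_k$ for $k=0,\pm1$ and
\[
\sum_{k\in\Z_L}a_k[v_k]=\frac1p\Big(\sum_{k\in\Z_L}a_k\Big)I_p.
\]
\end{claim}

\pf Let $h=\lceil\sqrt L\rceil$ and let $S\subset\Z_L$ consist of the residues of $0,1,\dots,h-1$ and of $h,2h,\dots,(h-1)h$. Then $|S|\le2h$ and $S+S=\Z_L$. Fix a set $B\subset\Z_L\setminus S$ of size $p$ and use it to index the coordinates of $\C^p$. For $b\in B$, write $2b=s+s'$ with $s,s'\in S$ and put $j_b=b-s$. Then
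\begin{equation}\label{eq:free}
j_b\ne0\quad\mbox{and}\quad b\pm j_b\notin B.
\end{equation}

Let $\zeta=e^{2\pi i/L}$ and $f_k(b)=p^{-1/2}\zeta^{bk}$. We look for $v_k(b)=f_k(b)e^{i\theta_{bk}}$ with $\theta$ in the space ${\cal X}$ of real $B\times\Z_L$ arrays that vanish for $k=0,\pm1$. Let ${\cal Y}$ be the space of Hermitian $B\times B$ matrices with zero diagonal. In this proof $\|\cdot\|$ is the largest modulus of an entry. The diagonal of $\sum a_k[v_k]$ is always correct, so we need $\Phi(\theta)=0$, where $\Phi(\theta)\in{\cal Y}$ is given for $b\ne b'$ by
\[
\Phi(\theta)_{bb'}=\frac1L\sum_k\frac{a_k}{\omega}\,\zeta^{(b-b')k}e^{i(\theta_{bk}-\theta_{b'k})}.
\]
For any real array $\theta$ put $\hat\theta_b(j)=\frac1L\sum_k\theta_{bk}\zeta^{jk}$, and define $T\theta\in{\cal Y}$ by
\[
(T\theta)_{bb'}=i\big(\hat\theta_b(b-b')-\hat\theta_{b'}(b-b')\big).
\]
Since $\sum_k\zeta^{jk}=0$ for $j\ne0$ and $|e^{ix}-1-ix|\le x^2/2$,
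\begin{equation}\label{eq:taylor}
\|\Phi(\theta)-T\theta\|\le L^{-8}/8+2\|\theta\|^2.
\end{equation}

We construct a real linear map $V:{\cal Y}\to{\cal X}$ with $TV=I$ and $\|V\|\le L^4$. Given $E\in{\cal Y}$, $b\in B$ and $1\le j\le(L-1)/2$, set
\[
x_b(j)=\begin{cases}0&\mbox{if }b-j\notin B,\\ x_{b-j}(j)-iE_{b,b-j}&\mbox{if }b-j\in B.\end{cases}
\]
Since $L$ is prime and $B\ne\Z_L$, the recursion stops in fewer than $L$ steps, and $|x_b(j)|\le L\|E\|$. Put $x_b(-j)=\overline{x_b(j)}$ and $x_b(0)=0$. The array $\theta_{bk}=\sum_jx_b(j)\zeta^{-jk}$ is real, $T\theta=E$, and $\|\theta\|\le L^2\|E\|$.

Now let $\phi=2\pi j_b/L$ and subtract from row $b$ of $\theta$ the function $k\mapsto c_1+c_2\cos k\phi+c_3\sin k\phi$ that agrees with it at $k=0,\pm1$. This changes only $\hat\theta_b(0)$ and $\hat\theta_b(\pm j_b)$, so by (\ref{eq:free}) it does not change $T\theta$. From $1-\cos\phi\ge8/L^2$ and $|\sin\phi|\ge2/L$ we get
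\[
|c_2|\le\tfrac{L^2}4\|\theta\|,\qquad|c_1|\le\big(1+\tfrac{L^2}4\big)\|\theta\|,\qquad|c_3|\le\tfrac L2\|\theta\|.
\]
The corrected array lies in ${\cal X}$ and has norm at most $L^2\|\theta\|$. We take it as $VE$.

By (\ref{eq:taylor}), the continuous map $\theta\mapsto V(T\theta-\Phi(\theta))$ sends the ball of radius $L^{-4}/4$ in ${\cal X}$ into itself, and so has a fixed point. Applying $T$ to the fixed point equation gives $\Phi(\theta)=0$.
\endpf

To glue many such pieces into an identity matrix, their total weights must have exactly the right values, and there is no reason why they should. The next Claim gives two ways of moving weight without losing flatness. The first is the two-vector rotation familiar from the Schur--Horn theorem and from spectral tetris \cite{cf}. The second lets a linearly dependent family give up weight to an arbitrary real flat direction.

\begin{claim}\label{claim:move}
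(i) Let $u,u'\in\C^n$ be flat, with $u'(b)=\pm u(b)$ for every $b$. If $0\le a\le w\le a'$ and $w+w'=a+a'$, then $(w,w')$ realizes $a[u]+a'[u']$.

(ii) Let $u_1,\dots,u_q,\rho\in\R^n$ be flat, with $\sum_yu_y=0$. Let $w_1,\dots,w_q\ge1/3$ and $0\le t\le1/6$. Then there are $t_y\ge0$ with $\sum_yt_y=t$ such that $(w_y)$ realizes
\[
\sum_y(w_y-t_y)[u_y]+t[\rho].
\]
\end{claim}

\pf (i) Choose $\phi$ with $a\cos^2\phi+a'\sin^2\phi=w$, and let
\[
x=\sqrt a\cos\phi\ u+i\sqrt{a'}\sin\phi\ u',\qquad x'=-\sqrt a\sin\phi\ u+i\sqrt{a'}\cos\phi\ u'.
\]
Then $xx^*+x'x'^*=a[u]+a'[u']$. All entries of $x$ have modulus $\sqrt{w/n}$, and all entries of $x'$ have modulus $\sqrt{w'/n}$.

(ii) Each function $\chi_y(s)=s(w_y-s)$ is strictly increasing on $[0,1/6]$. As $c$ goes from $0$ to $\min_y\chi_y(1/6)$, the sum of the numbers $t_y=\chi_y^{-1}(c)$ goes continuously from $0$ to at least $1/6$. Fix $c$ for which the sum is $t$, and let $x_y=\sqrt{w_y-t_y}\,u_y+i\sqrt{t_y}\,\rho$. The entries of $x_y$ have modulus $\sqrt{w_y/n}$, and
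\[
x_yx_y^*=(w_y-t_y)[u_y]+t_y[\rho]+i\sqrt c\,(\rho u_y^*-u_y\rho^*).
\]
The last terms add up to zero.
\endpf

The real flat vectors will come from Hadamard matrices, that is, square matrices with entries $\pm1$ and orthogonal rows. The size of such a matrix is called a Hadamard order. Every power of $2$ is one. The following results show that there are many more.

\begin{thm}\label{thm:quoted}
(i) \cite{pa} For every odd prime $\ell$, the number $2(\ell+1)$ is a Hadamard order.

(ii) \cite{bhp} For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime.

In particular, for all large $x$ the interval $[x,x+x^{2/3}]$ contains both a prime and a Hadamard order.
\end{thm}

From now on $p$ is a power of $2$, larger than a suitable absolute constant. Fix a prime $L$ and a Hadamard order $q$ with
\[
p+4\sqrt p\le L\le p+2p^{2/3},\qquad p<q\le p+2p^{2/3}.
\]
Claim \ref{claim:fourier} applies to this $p$ and $L$. Put
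\[
\gamma=\frac{p^2}{Lq},\qquad\delta=p^{-9},\qquad Q=p^{36},\qquad D=p^2Q=p^{38}.
\]
Then $p^2<Lq\le2p^2$ and $1-4p^{-1/3}\le\gamma\le1-\delta$.

The next Claim is the main step. It says that a batch of nearly equal weights can fill a subspace of dimension $D$ exactly, and that the surplus can be sent, in small portions, to any real flat directions we choose. The dimension $D$ does not depend on the size of the weights, and this will allow us to combine different batches.

\begin{claim}\label{claim:batch}
For each $\omega\in[1/3,\gamma]$ there is an integer $J(\omega)\le8D$ such that every list of $J(\omega)$ weights in $[\omega,\omega+p^{-12}]$ has the following properties.

(i) Its sum is $D+X$, where $1\le X\le14p^{26}$.

(ii) Let $R\ge1$, and let $e\in\R^R$ and $\rho_1,\dots,\rho_Q\in\R^D\otimes\R^R$ be flat. If $t_1,\dots,t_Q\in[0,\delta]$ have sum $X$, then the list realizes
\[
I_D\otimes[e]+\sum_zt_z[\rho_z].
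\]
\end{claim}

\pf Let $x=(D+1)/(Lq\omega)$, so that $Q\le x\le3Q$. Choose a Hadamard order $M\in[x,x+x^{2/3}]$ and set $J(\omega)=LqM\le8D$. Then
\[
1\le X\le1+2p^2(3Q)^{2/3}+8Dp^{-12}\le14p^{26},
\]
which is (i).

For (ii), take a Hadamard matrix of order $q$ whose first row is constant, and keep $p$ of its other rows. The normalized columns are flat vectors $h_1,\dots,h_q\in\R^p$ with $\sum h_y=0$ and $\sum[h_y]=\frac qpI_p$. Similarly, $Q$ rows of a Hadamard matrix of order $M$ give flat vectors $g_1,\dots,g_M\in\R^Q$ with $\sum[g_z]=\frac MQI_Q$. For each of the $qM$ pairs $j=(y,z)$, let $u_j=h_y\otimes g_z\otimes e$. With $\tau=D/(qM)$,
\begin{equation}\label{eq:tensor}
\sum_j\frac\tau pI_p\otimes[u_j]=I_D\otimes[e].
\end{equation}
Label the given weights as $w_{jk}$, $k\in\Z_L$. We shall use Claim \ref{claim:move} to trade them for numbers $a_{jk}$ whose sum over $k$ is $\tau$ for every $j$. Only the indices $k=0,\pm1$ are affected; for all other $k$ we put $a_{jk}=w_{jk}$.

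First we remove the surplus, using $k=0$. For $Q<z\le M$ put $t_z=0$ and $\rho_z=\rho_1$. For fixed $z$, the vectors $f_0\otimes u_{(y,z)}$, $1\le y\le q$, are real and flat and add up to zero. Apply Claim \ref{claim:move}(ii) to them, with $t_z$ and $\rho_z$. Doing this for every $z$ gives numbers $t'_j\in[0,\delta]$ with sum $X$ such that, for $a_{j0}=w_{j0}-t'_j$, the weights $w_{j0}$ realize
\begin{equation}\label{eq:first}
\sum_ja_{j0}[f_0\otimes u_j]+\sum_zt_z[\rho_z].
\end{equation}

Next we equalize the sums, using $k=\pm1$. Let $s_j=\sum_kw_{jk}-t'_j-\tau$. Then $\sum_js_j=0$. The $s_j$ lie in an interval of length $Lp^{-12}+\delta\le2\delta$, and so $|s_j|\le2\delta$. Number the indices $j$ from $1$ to $qM$ in such a way that all partial sums of the $s_j$ have modulus at most $2\delta$. (Always choose next a term whose sign is opposite to that of the current partial sum.) Read $j$ modulo the even number $qM$, and put
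\[
c_j=3\delta+s_1+\dots+s_j\in[\delta,5\delta],
\]
so that $c_j-c_{j-1}=s_j$ for all $j$. For each $j$, with $\kappa=(-1)^j$, define
\[
a_{j,\kappa}=w_{j,\kappa}-c_j,\qquad a_{j+1,\kappa}=w_{j+1,\kappa}+c_j.
\]
This defines each $a_{j,\pm1}$ exactly once. Since $c_j\ge\delta>p^{-12}$, we have $0\le a_{j,\kappa}\le w_{j,\kappa}\le a_{j+1,\kappa}$. The entries of $f_\kappa\otimes u_j$ and $f_\kappa\otimes u_{j+1}$ agree up to sign, so Claim \ref{claim:move}(i) applies to each of these pairs. Thus the weights $w_{j,\pm1}$ realize
\begin{equation}\label{eq:second}
\sum_j\sum_{k=\pm1}a_{jk}[f_k\otimes u_j].
\end{equation}

For every $j$ we now have
\[
\sum_ka_{jk}=\tau+s_j-c_j+c_{j-1}=\tau\quad\mbox{and}\quad|a_{jk}-\omega|\le6\delta\le\omega L^{-8}/8.
\]
Claim \ref{claim:fourier} gives flat vectors $v_{jk}$, equal to $f_k$ for $k=0,\pm1$, with $\sum_ka_{jk}[v_{jk}]=\frac\tau pI_p$. For $k\ne0,\pm1$, assign the vector $v_{jk}\otimes u_j$ to the weight $w_{jk}$. (Tensor products in which one factor varies with the other go back to Di\c t\u a's construction of complex Hadamard matrices \cite{di}.) Adding (\ref{eq:first}) and (\ref{eq:second}), we see that the whole list realizes
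\[
\sum_j\Big(\sum_ka_{jk}[v_{jk}]\Big)\otimes[u_j]+\sum_zt_z[\rho_z].
\]
By (\ref{eq:tensor}), this is the required matrix.
\endpf

In a long list, nearly all the weights can be grouped into batches. Each of the remaining weights will get a direction of its own, and the surplus of the batches will make up what is missing there.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ such that the following hold.

(i) For every finite probability vector $\mu$,
\[
P(\mu)\ge\big(1-K\|\mu\|_\infty^{1/270}\big)\frac1{\|\mu\|_\infty}.
\]

(ii) For every $d$ and every probability vector $\lambda_1\ge\dots\ge\lambda_d\ge0$,
\[
N(\lambda)\ge(1-Kd^{-1/600})\frac d{\lambda_1}.
\]
\end{thm}

\pf (i) Let $r=1/\|\mu\|_\infty$. By increasing $K$ we may assume that $r$ is large. Let $p$ be the largest power of $2$ with $p^{90}\le r$. By Theorem \ref{thm:quoted} there is a Hadamard order $R$ between $\gamma r/D-(\gamma r/D)^{2/3}$ and $\gamma r/D$. Then $n=DR$ satisfies
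\[
\gamma r\ge n\ge(1-5p^{-1/3})r\ge(1-7r^{-1/270})r.
\]
The weights $n\mu_k$ are at most $\gamma$ and have sum $n$. We show that they realize $I_n$.

If two weights are less than $1/3$, replace them by their sum, which is still at most $\gamma$. A realization for the new list gives one for the old list, by repeating a vector. So we may assume that all the weights but at most one lie in $[1/3,\gamma]$.

Partition $[1/3,\gamma]$ into at most $p^{12}$ intervals of length at most $p^{-12}$. From the weights in the interval with left endpoint $\omega$, form as many disjoint batches of $J(\omega)$ weights as possible. Say that there are $A$ batches in all, with sums $D+X_1,\dots,D+X_A$, and let $w_1,\dots,w_s$ be the weights that belong to no batch. Then
\[
s\le8Dp^{12}+1\le9p^{50}.
\]
All weights are at most $1$, so $p^{90}/2\le n\le s+8DA$, and hence $A\ge9p^{50}\ge s$. Adding up the weights and using $X_a\ge1$ gives
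\begin{equation}\label{eq:count}
m:=(R-A)D=\sum_{a=1}^AX_a+\sum_{j=1}^sw_j\ge A\ge s.
\end{equation}
In particular $A<R$.

Let $e_1,\dots,e_R$ be an orthonormal basis of $\R^R$ consisting of flat vectors. Since $D$ is a power of $2$, there is also such a basis of $\R^D$. Tensoring it with $e_{A+1},\dots,e_R$ gives real flat vectors $\sigma_1,\dots,\sigma_m$ with
\begin{equation}\label{eq:identity}
I_n=\sum_{a=1}^AI_D\otimes[e_a]+\sum_{j=1}^m[\sigma_j].
\end{equation}
For $j\le s$ assign $\sigma_j$ to the weight $w_j$ and put $b_j=1-w_j$. For $s<j\le m$ put $b_j=1$. Then $b_j\ge1-\gamma\ge\delta$, and $\sum_jb_j=\sum_aX_a$ by (\ref{eq:count}).

Divide a segment of length $\sum_jb_j$ into consecutive intervals of lengths $b_j$. Cut the $j$-th interval into pieces of length between $\delta/2$ and $\delta$, and mark these pieces with $\sigma_j$. Now divide the same segment into consecutive intervals of lengths $X_a$. The $a$-th of these overlaps at most
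\[
2X_a/\delta+2\le28p^{35}+2\le Q
\]
pieces. Apply Claim \ref{claim:batch}(ii) to the $a$-th batch with $e=e_a$. Take for the $t_z$ the lengths of these overlaps, padded with zeros, and for the $\rho_z$ their marks. Together the batches realize
\[
\sum_{a=1}^AI_D\otimes[e_a]+\sum_{j=1}^mb_j[\sigma_j].
\]
Adding $\sum_{j\le s}w_j[\sigma_j]$ gives $I_n$, by (\ref{eq:identity}).

(ii) We may assume that $d$ is large, and we let $K$ change from line to line. If $\lambda_1\le d^{-9/20}$, the result follows from (i) and Claim \ref{claim:red}(i), since $\lambda_1^{1/270}\le d^{-1/600}$. Otherwise take $m=\lfloor\sqrt d\rfloor$ and $\mu$ as in Claim \ref{claim:red}(ii). Then $\|\mu\|_\infty\le4d^{-1/2}$ and $1/m\le2d^{-1/20}\lambda_1$, so by (i)
\[
N(\lambda)\ge(1-Kd^{-1/540})\frac{m(m-1)}{\lambda_1+1/m}\ge(1-Kd^{-1/540})\frac d{\lambda_1}.
\]
\endpf

Since the constant does not depend on the state, the theorem can be applied to tensor powers.

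\begin{co}\label{co:rate}
For every $d\ge2$ and every $\lambda$,
\[
N(\lambda^{\otimes n})=\big(1-O(d^{-n/600})\big)\,(d/\lambda_1)^n\qquad\mbox{as }n\to\infty.
\]
\end{co}

\section{Concluding remarks}

1. The error term in Theorem \ref{thm:main}(ii) cannot be replaced by rounding $d/\lambda_1$ down. For example, $N(\lambda)$ is never $d^2-1$ \cite{ji}, and further obstructions are given in \cite{bc}. There is also one at $d+1$ messages.

From numerical data, Mozes, Oppenheim and Reznik \cite{mor} conjectured that the state of least entropy which allows $d+1$ messages has $\lambda=(\frac{d-1}d,\frac1d,0,\dots,0)$. They also conjectured that for $d+j$ messages, $2\le j\le d$, it has $\lambda=(\frac d{d+j},\frac j{d+j},0,\dots,0)$. For the first conjecture they constructed the unitaries, and the upper bound on $\lambda_1$ was missing; the bound proved in \cite{gwb} is $\lambda_1\le\frac12\big(1+\sqrt{(d-2)/(d+2)}\big)$. For the second the upper bound is that of \cite{wu}, and the unitaries were missing; apart from the standard case $j=d$, they were found in \cite{bgmw} for $j=2$ and $j=d-1$. We supply both missing parts.

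\begin{claim}\label{claim:exact}
Let $d\ge2$.

(i) If $N(\lambda)\ge d+1$, then $\lambda_1\le(d-1)/d$.

(ii) If $2\le j\le d$ and $\lambda=(\frac d{d+j},\frac j{d+j},0,\dots,0)$, then $N(\lambda)=d+j$.
\end{claim}

\pf Inner products are linear in the second variable.

(i) Let $U_1,\dots,U_{d+1}$ satisfy (\ref{eq:orth}) and put $u_a=U_ae_1$. Choose $c_a$ with $\sum|c_a|^2=1$ and $\sum c_au_a=0$. Let $C=\sum c_aU_a$ and $H=C\Lambda C^*$. Then $Ce_1=0$, $H\ge0$ and $\tr H=1$. For $k\ge2$ the vector $U_ae_k$ is orthogonal to $u_a$, so
\[
c_a=\tr(\Lambda U_a^*C)=\sum_{k\ge2}\lambda_k\langle U_ae_k,(I-[u_a])Ce_k\rangle.
\]
By the Cauchy--Schwarz inequality, $|c_a|^2\le(1-\lambda_1)\big(1-\tr(H[u_a])\big)$. Summing over $a$, with $F=\sum[u_a]$,
\[
1\le(1-\lambda_1)\big(d+1-\tr(HF)\big).
\]
The nonzero eigenvalues of $F$ are those of the Gram matrix of the $u_a$, so they are at most $1/\lambda_1$. As $\tr F=d+1$, the least eigenvalue of $F$ is at least $d+1-(d-1)/\lambda_1$, and therefore so is $\tr(HF)$. Hence $\lambda_1\le(1-\lambda_1)(d-1)$, which is the assertion.

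(ii) Let $N=d+j$ and $\zeta=e^{2\pi i/N}$. For $a\in\Z_N$ put
\[
x_a=\frac1{\sqrt d}\sum_{t=1}^d\zeta^{at}e_t,\qquad y_a=\frac1{\sqrt j}\sum_{t=1}^j\zeta^{a(d+t)}e^{2\pi it/j}e_t.
\]
These unit vectors are orthogonal, because $\sum_{t=1}^je^{2\pi it/j}=0$. Let $U_a$ be a unitary with first two columns $x_a$ and $y_a$. Then
\[
\tr(\Lambda U_a^*U_b)=\frac dN\langle x_a,x_b\rangle+\frac jN\langle y_a,y_b\rangle=\frac1N\sum_{t=1}^N\zeta^{(b-a)t}=\delta_{ab}.
\]
So $N(\lambda)\ge N$, and the reverse inequality holds since $d/\lambda_1=N$.
\endpf

If $\lambda_1\le\beta$ and $\frac12\le\beta\le1$, then $\lambda$ is majorized by $(\beta,1-\beta,0,\dots,0)$. It therefore has strictly larger entropy unless the two vectors are equal. Thus Claim \ref{claim:exact}, the bound $N(\lambda)\le d/\lambda_1$ and the construction of \cite{mor} for $d+1$ messages prove both conjectures in every dimension.

\medskip

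\noindent
2. Wu et al.\ \cite{wu} asked whether unitary encodings are as good as general quantum operations. Their upper bound holds for general operations, so by Theorem \ref{thm:main} unitaries are optimal up to a factor $1+O(d^{-1/600})$ for every state in $\C^d\otimes\C^d$. For either kind of encoding, Corollary \ref{co:rate} gives the zero-error rate $\log d+\log(1/\lambda_1)$ per copy. If a vanishing probability of error is allowed, the rate is $\log d+\sum\lambda_k\log(1/\lambda_k)$ \cite{ha}. So insisting on no error replaces the entropy of entanglement by the min-entropy.

\medskip

\noindent
3. We chose the exponents to keep the bookkeeping simple, and Theorem \ref{thm:main} says nothing for small $d$. The exact value of $N(\lambda)$ for a general state remains open, and so does the true order of $d/\lambda_1-N(\lambda)$. In particular, we do not know whether $N(\lambda)\ge(d-K)/\lambda_1$ for an absolute constant $K$.

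\end{document}
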